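\documentclass[12pt,a4paper]{amsproc}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The symmetries for $\Gamma_0(N)$: an elementary proof]
{An elementary determination of the symmetries of the transfer operator
for $\Gamma_0(N)$ and the parity of its eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

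\begin{document}

\begin{abstract}
Fraczek and Mayer showed that the transfer operator for $\Gamma_0(N)$ has
$h_N$ symmetries given by involutive permutation matrices, where $h_N$ is the
largest divisor of $24$ whose square divides $N$, and that each of them splits
Selberg's zeta function into two Fredholm determinants. We prove this theorem by
computing one entry of a $2\times2$ matrix. Neither Maass forms nor period
functions nor previous knowledge of the normalizer of $\Gamma_0(N)$ are needed,
and the argument shows in addition that the list of symmetries is complete. As a
supplement we identify, on the critical line, the eigenfunctions of the reduced
operator with eigenvalue $\pm1$ with the even and odd cusp forms, by a
telescoping sum and a count of zeros. This applies in particular to
$\Gamma_0(4)$ with Selberg's character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

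For a subgroup of finite index in the modular group, Chang and Mayer \cite{CM01}
wrote Selberg's zeta function as the Fredholm determinant of a transfer
operator. For $SL(2,\Z)$ itself this determinant is a product of two factors,
which belong to the even and the odd spectrum \cite{E93}, \cite{LZ01}. For
$\Gamma_0(N)$ the reflection $z\mapsto-\bar z$ gives a similar product, in terms
of the operator of Manin and Marcolli \cite{MM02}, \cite{HMM05}. Fraczek
observed further symmetries numerically, and the main theorem of Fraczek and
Mayer \cite[Theorem 2.1.1]{FM} explains them: the normalizer of $\Gamma_0(N)$ in
$GL(2,\Z)$ provides $h_N$ symmetries, each with its own factorization.

Their proof takes the normalizer from Lehner and Newman \cite{LN64} and lets it
act on Maass forms. These are turned into vector valued period functions, whose
transformation law is found by splitting the period integrals into even and odd
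parts. The symmetries are then read off from this law as products of auxiliary
permutations. At the end they turn out to be described by a simple rule on coset
representatives, from which their commutation relations are obtained
\cite[Theorem 3.3.3]{FM}.

Here we show that the theorem is a statement about the finite set
$\Gamma_0(N)\backslash SL(2,\Z)$ and can be proved there. We take the rule just
mentioned as the definition, in a form free of representatives. It is well
defined precisely when one matrix entry vanishes modulo $N$, and this congruence
has $h_N$ solutions. Conversely, a symmetry is fixed by the image of a single
coset, so there are no others. The only outside results used are the formula of
Chang and Mayer and the multiplicativity of Fredholm determinants. They are also
presupposed in \cite{FM}, and play no part in finding the symmetries. The
description of the normalizer which we reprove on the way is due to
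\cite{LN64}. The property of the number $24$ behind it is stressed in
\cite{CN79}, and entry computations of this kind are customary in the subject,
see for instance \cite{Ze15}. Our comparisons refer to the arXiv version of
\cite{FM}; we have not been able to consult the later monograph \cite{F17}.

The same definition shortens the second topic of \cite{FM}, the relation between
the two factors and the parity of Maass forms. There this relation rests on the
Lewis equation and on an extension to characters of the correspondence in
\cite{DH07}. On the critical line we need neither. We insert the period integral
of \cite{LZ01}, \cite{Mu06} into the transfer operator and let the sum
telescope, an idea found for $SL(2,\Z)$ in Bruggeman's paper \cite[\S11.1]{B95}.
Counting zeros then replaces the inverse correspondence. Results of this type
for Hecke triangle groups are in \cite{P13}, \cite{AP16}.

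Section 2 fixes the notation and states the main theorem, and Section 3 contains
its complete proof. The last two sections are supplements on which that proof
does not depend: Section 4 treats even and odd Maass forms, and Section 5 the
group $\Gamma_0(4)$ with Selberg's character.

\section{The transfer operator for $\Gamma_0(N)$ and its symmetries}

\subsection{Selberg's zeta function as a Fredholm determinant}

Put $\Gamma=\Gamma_0(N)$ and $G=SL(2,\Z)$. The group $G$ is generated by
$S=\sm0{-1}10$ and $T=\sm1101$. Let $\chi$ be a unitary character of $\Gamma$
with $\chi(-1)=1$; the trivial one is denoted by $\chi_0$. We realize the
induced representation $\rho$ of $G$ as
\[
V=\{F:G\to\C\;:\;F(\gamma x)=\chi(\gamma)F(x)\text{ for }\gamma\in\Gamma\},
\qquad (\rho(g)F)(x)=F(xg).
\]
It is unitary and $\rho(-1)=1$. If $R_1,\dots,R_\mu$ represent the cosets in
$\Gamma\backslash G$, the coordinates $F(R_i)$ identify $V$ with $\C^\mu$ and
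$\rho(g)$ with the matrix used in \cite{CM01}, \cite{FM}. For $\chi=\chi_0$ the
space $V$ consists of all functions on $\Gamma\backslash G$, and the permutation
matrices are the maps $F\mapsto F\circ p$ with $p$ a permutation of
$\Gamma\backslash G$.

Let $B(D,V)$ be the Banach space of $V$-valued functions holomorphic in
$D=\{\zeta:|\zeta-1|<\frac32\}$ and continuous on its closure. For
$\Re\beta>\frac12$ the transfer operator on $B(D,V)\oplus B(D,V)$ is
\begin{equation}\label{transfer}
\mathbf L_\beta=\begin{pmatrix}0&\cL_\beta^+\\ \cL_\beta^-&0\end{pmatrix},
\qquad
(\cL_\beta^\pm f)(\zeta)=\sum_{n=1}^\infty
\frac{\rho(ST^{\pm n})}{(\zeta+n)^{2\beta}}\,f\Bigl(\frac1{\zeta+n}\Bigr).
\end{equation}
Selberg's zeta function is the meromorphic continuation of
\[
Z_{\Gamma,\chi}(\beta)=\prod_{\{\gamma\}}\prod_{m=0}^\infty
\bigl(1-\chi(\gamma)e^{-(\beta+m)l_\gamma}\bigr),\qquad \Re\beta>1,
\]
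where $\{\gamma\}$ runs through the primitive hyperbolic conjugacy classes of
$\Gamma/\{\pm1\}$ and $l_\gamma$ is the length of the associated closed
geodesic. The two are connected as follows.

\begin{theorem}[Chang and Mayer \cite{CM01}]\label{CM}
The operators $\cL_\beta^\pm$ continue to meromorphic families on $\C$ of
nuclear operators of order zero, holomorphic outside
$\{\frac12,0,-\frac12,-1,\dots\}$, and
$Z_{\Gamma,\chi}(\beta)=\det(1-\mathbf L_\beta)=\det(1-\cL_\beta^-\cL_\beta^+)$.
\end{theorem}

\subsection{The symmetries for the trivial character}

A permutation matrix $P$ is said to define a symmetry if
$\tilde P=\sm0PP0$ commutes with $\mathbf L_\beta$. For example, for $N=4$ and
the representatives
\begin{equation}\label{reps}
R_1=1,\qquad R_{m+2}=ST^m\quad(0\le m\le3),\qquad R_6=ST^2S,
\end{equation}
the permutations $(3\,5)$ and $(1\,6)(2\,4)$ define symmetries \cite{FM}. They
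are the cases $t=0$ and $t=2$ of the formula
\begin{equation}\label{defP}
(P_tF)(x)=F(j_t\,x\,j_0),\qquad j_t=\begin{pmatrix}1&0\\t&-1\end{pmatrix}.
\end{equation}

Let $\cN_N$ be the normalizer of $\Gamma$ in $GL(2,\Z)$, taken modulo $\Gamma$,
and put
\[
h_N=\max\{r: r\mid24,\ r^2\mid N\},\qquad k_N=N/h_N,\qquad
I_N=\{nk_N:0\le n<h_N\}.
\]
Parts (a), (b), (c) below make up the theorem of Fraczek and Mayer, and (d) is
its converse.

\begin{theorem}\label{main}
Let $N\ge1$ and $\chi=\chi_0$.
\begin{enumerate}
\item[(a)] The group $\cN_N$ has exactly $h_N$ elements of determinant $-1$,
namely the $\Gamma j_t$ with $t\in I_N$, and they generate it.
\item[(b)] The $P_t$, $t\in I_N$, are $h_N$ different permutation matrices. Each
$P=P_t$ satisfies $P^2=1$ and
\begin{equation}\label{rel}
P\rho(S)=\rho(S)P,\qquad P\rho(T)=\rho(T^{-1})P.
\end{equation}
Moreover $P\cL_\beta^+=\cL_\beta^-P$, and $\tilde P$ commutes with
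$\mathbf L_\beta$.
\item[(c)] For each of these matrices
\begin{equation}\label{fact}
Z_{\Gamma,\chi}(\beta)=\det(1-P\cL_\beta^+)\,\det(1+P\cL_\beta^+).
\end{equation}
\item[(d)] No other permutation matrix satisfies \eqref{rel}.
\end{enumerate}
\end{theorem}

\section{The normalizer of $\Gamma_0(N)$ and the proof of the main theorem}

\subsection{A congruence for the normalizer}

All the arithmetic is contained in the following lemma.

\begin{lemma}\label{norm}
A matrix $j\in GL(2,\Z)$ with lower row $(t,s)$ normalizes $\Gamma$ if and only
if $k_N\mid t$. In that case $s$ is prime to $N$.
\end{lemma}

\begin{proof}
The groups $j\Gamma j^{-1}$ and $\Gamma$ have the same finite index in $G$, so
we ask when $j\Gamma j^{-1}\subset\Gamma$. For $\gamma=\sm abcd\in\Gamma$ the
lower left entry of $j\gamma j^{-1}$ is, up to sign,
\[
(t,s)\,\gamma\begin{pmatrix}s\\-t\end{pmatrix}\equiv ts(a-d)-t^2b\pmod N .
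\]
For $\gamma=T$ it vanishes if and only if $t^2\equiv0$, and then $s$ is prime to
$N$ because $\gcd(t,s)=1$. Now $ad\equiv1$, and $a$ runs through all units
modulo $N$. Hence $j$ normalizes $\Gamma$ if and only if
\[
t^2\equiv0\quad\text{and}\quad t(a^2-1)\equiv0\ \text{ for all units }a\pmod N .
\]
Let $r=N/\gcd(t,N)$ be the order of $t$ in $\Z/N\Z$. The first condition says
$N\mid\gcd(t,N)^2$, that is, $r^2\mid N$. Since units lift from any modulus to
its multiples, the second says that all units modulo $r$ have square $1$. This
is true if $r\mid24$, as one sees from the units $\pm1,\pm5,\pm7,\pm11$ modulo
$24$. Conversely it forces $5\nmid r$, because $2^2\not\equiv1\pmod5$, and
therefore $r\mid5^2-1=24$. The two conditions together thus mean $r\mid h_N$,
which is the same as $k_N\mid t$.
\end{proof}

\subsection{The involutions $P_t$}

Write $g^*=j_0gj_0$. Then $S^*=-S$ and $T^*=T^{-1}$, so \eqref{rel} is
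equivalent to
\begin{equation}\label{star}
P\rho(g)=\rho(g^*)P\qquad\text{for all }g\in G.
\end{equation}
Note also that
\begin{equation}\label{jj}
j_tj_{t'}=\sm10{t-t'}1,\qquad\text{in particular}\quad j_t^2=1 .
\end{equation}
In the next step it costs nothing to allow a character.

\begin{proposition}\label{inv}
Let $t\in I_N$ and assume $\chi(j_t\gamma j_t)=\chi(\gamma)$ for
$\gamma\in\Gamma$. Then $P=P_t$ is an involution of $V$ which satisfies
\eqref{rel}, $P\cL_\beta^+=\cL_\beta^-P$,
$\tilde P\mathbf L_\beta=\mathbf L_\beta\tilde P$ and \eqref{fact}.
\end{proposition}

\begin{proof}
We have $j_t\gamma xj_0=(j_t\gamma j_t)\,j_txj_0$, with $j_t\gamma j_t\in\Gamma$
by Lemma \ref{norm}. So $P$ maps $V$ to itself, and $P^2=1$ because
$j_t^2=j_0^2=1$. Applied to $F$ and evaluated at $x$, both sides of \eqref{star}
give $F(j_txj_0g)$. Hence $P\rho(ST^{\pm n})=\rho(ST^{\mp n})P$, and
$P\cL_\beta^\pm=\cL_\beta^\mp P$ follows term by term for $\Re\beta>\frac12$ and
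by continuation elsewhere. These two identities say that $\tilde P$ commutes
with $\mathbf L_\beta$. They also give
\[
1-\cL_\beta^-\cL_\beta^+=1-(P\cL_\beta^+)^2=(1-P\cL_\beta^+)(1+P\cL_\beta^+).
\]
The Fredholm determinant is multiplicative \cite{G56}, so Theorem \ref{CM}
yields \eqref{fact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The cosets $\Gamma j_t$, $t\in I_N$, belong to $\cN_N$ by Lemma \ref{norm}
and are different by \eqref{jj}. Let $j$ normalize $\Gamma$, with determinant
$-1$ and lower row $(t',s)$. By the lemma some $t\in I_N$ solves
$t'+st\equiv0\pmod N$. The left side is the lower left entry of $jj_t$, so
$\Gamma j=\Gamma j_t$. Multiplying these elements by $\Gamma j_0$ gives all
elements of determinant $1$.

(b), (c) The involution $P_t$ comes from the permutation
$\Gamma x\mapsto\Gamma j_txj_0$. By (a) these $h_N$ permutations differ already
at $x=1$. The rest is Proposition \ref{inv}.

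(d) For $PF=F\circ p$, relation \eqref{star} reads
$p(\Gamma xg^*)=p(\Gamma x)g$. Write $p(\Gamma)=\Gamma jj_0$ with $\det j=-1$.
Then $p(\Gamma x)=p(\Gamma)x^*=\Gamma jxj_0$ for all $x\in G$. Taking
$x\in\Gamma$ gives $j\Gamma j^{-1}\subset\Gamma$. By (a) we have
$\Gamma j=\Gamma j_t$ with $t\in I_N$, and so $P=P_t$.
\end{proof}

\begin{remark}\label{conv}
For any $\chi$, every $P$ defining a symmetry satisfies \eqref{rel}. Indeed, fix
$\beta$ with $\Re\beta>\frac12$ and put $A_n=P\rho(ST^n)-\rho(ST^{-n})P$. Apply
$P\cL_\beta^+-\cL_\beta^-P=0$ to the functions $\zeta^mF$, $F\in V$, and set
$\zeta=0$. This gives $\sum_nn^{-2\beta-m}A_n=0$ for all $m\ge0$. The first
nonzero term would dominate as $m\to\infty$, so all $A_n$ vanish. Since $ST$ and
$ST^2$ generate $G$, \eqref{star} follows. For $\chi_0$ the number of symmetries
is therefore exactly $h_N$, and the condition $P^2=1$ holds automatically.
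\end{remark}

\section{Even and odd Maass forms and the reduced transfer operator}

\subsection{The period integrals}

Let $t$, $\chi$ and $P=P_t$ be as in Proposition \ref{inv}, and fix $\beta$ with
$\Re\beta=\frac12$, $\beta\ne\frac12$. Let $\cM_\beta$ be the space of Maass
cusp forms $u$ with $u(\gamma z)=\chi(\gamma)u(z)$ for $\gamma\in\Gamma$ and
$-y^2(\partial_x^2+\partial_y^2)u=\beta(1-\beta)u$, where $z=x+iy$. These forms
and their derivatives decay exponentially in the cusps. We use one classical
consequence of Selberg's trace formula \cite[Ch.~X, \S5]{H83},
\cite[Ch.~7]{V90}: for such $\beta$,
\begin{equation}\label{order}
\operatorname{ord}_\beta Z_{\Gamma,\chi}=\dim\cM_\beta .
\end{equation}

Matrices of determinant $-1$ act by $z\mapsto(a\bar z+b)/(c\bar z+d)$. The
involution $Ju=u\circ j_t$ splits $\cM_\beta$ into the spaces
$\cM_\beta^\epsilon=\{u:Ju=\epsilon u\}$, $\epsilon=\pm1$, of even and odd
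forms. For $u\in\cM_\beta^\epsilon$ let $U(z)\in V$ be the function
$g\mapsto u(gz)$. Directly from the definitions,
\begin{equation}\label{U}
U\circ g=\rho(g)U\quad(g\in G),\qquad U\circ j_0=\epsilon PU .
\end{equation}

For real $\zeta$ the function $K_\zeta(z)=\bigl(y/|z-\zeta|^2\bigr)^\beta$ has
the same Laplace eigenvalue as $U$. Hence the Green's form in
\[
[a,b](\zeta)=\int_a^b\bigl(U\,{\star}dK_\zeta-K_\zeta\,{\star}dU\bigr),
\qquad {\star}dx=dy,\quad{\star}dy=-dx,
\]
is closed. Here $a,b\in\mathbb Q\cup\{\infty\}$ are different from $\zeta$, and
we integrate along the geodesic. By the decay of $U$ the integral converges and
$[a,b]+[b,c]=[a,c]$. Let $g\in GL(2,\Z)$ have lower row $(c,d)$, and let
$U\circ g=A_gU$ with the matrix $A_g$ given by \eqref{U}. We have
$K_{g\zeta}(gz)=|c\zeta+d|^{2\beta}K_\zeta(z)$, and $\star$ changes sign with
the orientation. A change of variables therefore gives
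\begin{equation}\label{cov}
[ga,gb](g\zeta)=\det g\;|c\zeta+d|^{2\beta}A_g\,[a,b](\zeta).
\end{equation}

The period function of $u$ is $\psi=[0,\infty]$. For real $\zeta\ne0$,
\begin{equation}\label{psi}
\psi(\zeta)=2\beta\zeta\int_0^\infty\frac{y^\beta U(iy)\,dy}{(\zeta^2+y^2)^{\beta+1}}
-\int_0^\infty\frac{y^\beta\,\partial_xU(iy)\,dy}{(\zeta^2+y^2)^{\beta}} .
\end{equation}
This formula extends $\psi$ holomorphically to $\Re\zeta>0$ and shows that
$\psi(\zeta)\to0$ as $\zeta\to+\infty$. By \eqref{cov},
$[-m,\infty](\zeta)=\rho(T^{-m})\psi(\zeta+m)$. In particular
\[
f_u(\zeta)=\rho(S)\,[-1,\infty](\zeta)=\rho(ST^{-1})\,\psi(\zeta+1)
\]
defines an element of $B(D,V)$.

\begin{lemma}\label{inj}
If $f_u=0$, then $u=0$.
\end{lemma}

\begin{proof}
The function $\psi$ vanishes for $\zeta>0$, and by \eqref{cov} with $g=S$ also
for $\zeta<0$. The first term of \eqref{psi} is odd in $\zeta$ and the second is
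even, so both integrals vanish. For $b\in\{\beta,\beta+1\}$ and $0<\Re w<1$, the
beta integral $\int_0^\infty\zeta^{w-1}(\zeta^2+y^2)^{-b}d\zeta$ is a nonzero
multiple of $y^{w-2b}$. Hence the Mellin transforms of $U(iy)$ and
$\partial_xU(iy)$ vanish in a strip, and these two functions are zero. The
eigenvalue equation now makes all $\partial_x^nU$ vanish on the imaginary axis.
As $U$ is real analytic, $U=0$.
\end{proof}

\subsection{The eigenfunctions with eigenvalue $\pm1$}

\begin{theorem}\label{parity}
Let $\Re\beta=\frac12$, $\beta\ne\frac12$ and $\epsilon=\pm1$. Then
$u\mapsto f_u$ is an isomorphism of $\cM_\beta^\epsilon$ onto the eigenspace of
$P\cL_\beta^+$ with eigenvalue $\epsilon$. The function
$s\mapsto\det(1-\epsilon P\cL_s^+)$ vanishes at $\beta$ to the order
$\dim\cM_\beta^\epsilon$.
\end{theorem}

\begin{proof}
Let $u\in\cM_\beta^\epsilon$ and $0<\zeta<1$. The matrix $g=j_0ST^n$ sends
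$\zeta$, $-n-1$, $-n$ to $1/(\zeta+n)$, $-1$, $\infty$. It has determinant $-1$
and $A_g=\epsilon P\rho(ST^n)$. Since $P\rho(ST^nS)P\rho(ST^n)=\rho(S)$, formula
\eqref{cov} gives
\[
\frac{P\rho(ST^n)}{(\zeta+n)^{2\beta}}\,f_u\Bigl(\frac1{\zeta+n}\Bigr)
=\epsilon\rho(S)\,[-n,-n-1](\zeta).
\]
The sum over $1\le n<m$ telescopes to
\[
\epsilon\rho(S)\,[-1,-m](\zeta)
=\epsilon f_u(\zeta)-\epsilon\rho(ST^{-m})\psi(\zeta+m),
\]
which tends to $\epsilon f_u(\zeta)$. So the Dirichlet series in $s$ which
represents $(P\cL_s^+f_u)(\zeta)$ for $\Re s>\frac12$ still converges at
$s=\beta$. By Abel's theorem its sum there is the limit of its values at
$\beta+\delta$, $\delta\downarrow0$, and thus the value of the continuation.
This proves $P\cL_\beta^+f_u=\epsilon f_u$ on $(0,1)$, hence on $D$.

Let $d_\epsilon$ be the dimension of the eigenspace and $o_\epsilon$ the order
of vanishing in the statement. Lemma \ref{inj} gives
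$\dim\cM_\beta^\epsilon\le d_\epsilon$. Also $d_\epsilon\le o_\epsilon$: if
$\Pi$ is a bounded projection onto the eigenspace, then
$(1-\epsilon P\cL_s^+)\bigl(1-\Pi+(s-\beta)^{-1}\Pi\bigr)$ is holomorphic at
$\beta$, and so is its determinant
$(s-\beta)^{-d_\epsilon}\det(1-\epsilon P\cL_s^+)$. But
$o_++o_-=\dim\cM_\beta^++\dim\cM_\beta^-$ by \eqref{fact} and \eqref{order}.
All these inequalities are therefore equalities.
\end{proof}

\begin{remark}
The case $g=j_0S$ of \eqref{cov} reads
$\epsilon\psi(\zeta)=\zeta^{-2\beta}P\rho(S)\psi(1/\zeta)$ for $\zeta>0$. By
linearity the right side is the period function of $Ju$ for every
$u\in\cM_\beta$. This is the transformation law from which the symmetries were
extracted in \cite{FM}.
\end{remark}

\section{The group $\Gamma_0(4)$ with Selberg's character $\chi_\alpha$}

\subsection{The symmetry which survives the deformation}

The group $\Gamma_0(4)/\{\pm1\}$ is free on $T$ and
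$B=ST^4S^{-1}=\sm10{-4}1$. For real $\alpha$, Selberg's character is determined
by $\chi_\alpha(T)=e^{2\pi i\alpha}$ and $\chi_\alpha(B)=\chi_\alpha(-1)=1$.
All matrices below refer to the representatives \eqref{reps}.

\begin{proposition}
Proposition \ref{inv} applies to $t=2$ and every $\chi_\alpha$, and $P_2$ is
the matrix of the permutation $(1\,6)(2\,4)$. If $2\alpha\notin\Z$, no other
permutation matrix defines a symmetry.
\end{proposition}

\begin{proof}
The character is invariant because $j_2Tj_2=-TB$ and $j_2Bj_2=B^{-1}$. From
$j_2j_0=ST^{-2}S^{-1}$ we get
\[
j_2\,ST^m\,j_0=-ST^{-2-m},\qquad j_2\,ST^mS\,j_0=ST^{-2-m}S .
\]
Since $ST^{m+4}=BST^m$, each $j_2R_ij_0$ is $\pm B^nR_{p(i)}$ for some $n$,
with $p=(1\,6)(2\,4)$. As $\chi_\alpha(\pm B^n)=1$, this gives the matrix of
$P_2$.

A permutation matrix defining a symmetry satisfies \eqref{rel} by Remark
\ref{conv}. Taking absolute values of all entries, we see that it does so for
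$\chi_0$ as well. By Theorem \ref{main}(d) the only candidate besides $P_2$ is
the matrix $P_0$ of the trivial character, which fixes the first coset. For it
the $(1,1)$ entry of $P_0\rho(T)=\rho(T^{-1})P_0$ requires
$e^{2\pi i\alpha}=e^{-2\pi i\alpha}$.
\end{proof}

Theorem \ref{parity} now gives the following.

\begin{corollary}
For every real $\alpha$,
\[
Z_{\Gamma_0(4),\chi_\alpha}(\beta)=\det(1-P_2\cL_\beta^+)\det(1+P_2\cL_\beta^+).
\]
On the line $\Re\beta=\frac12$, $\beta\ne\frac12$, the zeros of the first factor
are, with multiplicities, the spectral parameters of the cusp forms which are
even under $z\mapsto\bar z/(2\bar z-1)$. The zeros of the second factor are
those of the odd cusp forms.
\end{corollary}

\begin{remark}
It is through this identification that the results of Phillips and Sarnak
\cite{PS94} on the deformation of odd cusp forms are carried over in \cite{FM}
to the zeros of the second factor. We have not reproved those results, and we do
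not treat eigenfunctions for $\beta$ off the critical line. The motion of the
zeros as $\alpha\to0$ is studied in \cite{BFM}.
\end{remark}

\end{document}
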